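# Exact l-bit algebras with optimal localization up to a universal factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fully many-body localized chain is described by l-bits, quasi-local Pauli operators $\tau_i^{x,y,z}$ whose $z$ components are conserved. Building them from exact eigenstates means labeling and phasing $2^L$ vectors, and existing non-perturbative schemes do this with no guarantee of locality. We give a construction with such a guarantee. It applies to every spin-1/2 chain and needs neither a small parameter nor an assumption on level statistics. The Hilbert–Schmidt tails of all three components are bounded by one quantity computed from the eigenstates. That quantity is in turn bounded by the tails of any complete set of conserved spins. Hence, whenever exponentially localized $\tau_i^z$ exist, the construction returns a full Pauli algebra whose localization length is optimal up to a universal factor.

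---

*Introduction:* Strong disorder can prevent an isolated interacting system from reaching equilibrium. This phenomenon, many-body localization (MBL) [1,2], is usually explained by l-bits [3,4]. These are dressed spins $\tau_i^a=U\sigma_i^aU^\dagger$, where $U$ diagonalizes the Hamiltonian and spreads each operator only over a short distance. The $\tau_i^z$ label the eigenstates, and $\tau_i^x,\tau_i^y$ connect them.

Exact diagonalization does not determine $U$, because each eigenstate must still be given a spin configuration and a phase. Time averaging avoids this choice but does not produce a Pauli algebra [5]. Kulshreshtha, Pal, Wahl and Simon [6] matched exact eigenstates to those of a tensor network and observed exponentially decaying weights for $L\le14$. They noted that more local labelings might exist, and that their sign rule, which controls $\tau_i^x$, could not be imposed on all pairs of states. Other ordering and optimization schemes [7–9] also check locality numerically afterwards.

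Rigorous constructions work at weak coupling under an assumption on level statistics [10–12], or for special disorder distributions [12]. Eigenstate clustering is a known consequence of l-bits [11,12]. Strong dynamical localization gives quasi-local conserved operators [13] and eigenstate clustering [14], but these results do not supply a Pauli algebra. Strictly local commuting operators on a chain can be disentangled with the decomposition of Bravyi and Vyalyi [15]. The approximation theory of Ref. [16] starts from a map that already preserves locality.

In this article we prove that the labeling and phase problems can both be solved whenever any exponentially localized complete set of $\tau_i^z$ exists. The construction uses only the eigenvectors. It also gives a necessary and sufficient condition for exponentially localized l-bits, and a length that fixes their optimal decay up to a universal factor. To our knowledge, no earlier non-perturbative construction has a guarantee of this kind.

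*Model and measures of locality:* The example we have in mind is

$$H=\sum_{i=1}^{L-1}\mathbf S_i\cdot\mathbf S_{i+1}+\sum_{i=1}^{L}h_iS_i^z,\tag{1}$$

with independent fields uniform in $[-h,h]$. The proofs use only an orthonormal eigenbasis $X$ of $N=2^L$ states, so they apply to any Hamiltonian. If the spectrum is simple, $X$ is unique up to phases. Otherwise we fix one eigenbasis. A *complete set of conserved spins* consists of $L$ operators $\tilde\tau_j^z$, diagonal in $X$ with eigenvalues $\pm1$, whose joint eigenvalues distinguish all eigenstates.

We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_2=\|\cdot\|_F/\sqrt{\dim}$. For a region $S$ of Hilbert space dimension $d_S$, let $T_S\hat O=\mathrm{Tr}_S\hat O\otimes 1_S/d_S$. The tail weight of an operator outside radius $R$ is

$$\mathcal W_i(\hat O,R)=\big\|\hat O-T_{\{j:|j-i|>R\}}\hat O\big\|_2^2.\tag{2}$$

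The site weights of Ref. [6] are $w_j=8N\|\hat O-T_j\hat O\|_2^2$. Thus $8N\mathcal W_i$ lies between the largest $w_j$ outside radius $R$ and their sum, and both measures define the same decay length.

To *kick* an eigenstate $\alpha$ in $S$, apply a Haar-random unitary on $S$ and then measure in the basis $X$. The outcome is $\beta$ with probability

$$K_S(\alpha,\beta)=\langle\beta|\,T_S(|\alpha\rangle\langle\alpha|)\,|\beta\rangle\le 1/d_S.$$

This kernel is symmetric. Let $\langle\cdot\rangle_S$ be the average over pairs with weight $K_S/N$, and put $D_I(\alpha,\beta)=\|\rho_I^\alpha-\rho_I^\beta\|_1$.

For an interval $B$, let $A$ and $C$ be everything to its left and right. Define $\chi_B(\alpha)=\|\rho^\alpha_{AC}-\rho_A^\alpha\otimes\rho_C^\alpha\|_1$ and the *defect*

$$\epsilon(B)=\frac1N\sum_\alpha\chi_B(\alpha)+\langle D_A\rangle_C+\langle D_C\rangle_A.\tag{3}$$

The first term measures correlations across $B$. The others measure whether a kick changes the eigenstate on the far side of $B$. They quantify the causality condition for complete measurements of Ref. [17]. The defect does not depend on labels or phases.

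Both kinds of term are needed. For the cat states that diagonalize $\sigma_j^z\sigma_{j+1}^z$ and $\prod_j\sigma_j^x$, only the first survives. For a product basis in which the axis of spin 1 depends on the state of spin $L$, only a kick term survives.

*Construction of the l-bit algebra:* Let $\epsilon_i(r)$ be the largest defect among intervals of $r$ sites lying within distance $300r$ of site $i$.

**Theorem 1.** *There is an absolute constant $c_0$ with the following property. For every $L$ and every basis $X$, the construction below gives a unitary $U$ that maps the spin basis onto $X$. The operators $\tau_i^a=U\sigma_i^aU^\dagger$ satisfy*

$$\mathcal W_i(\tau_i^a,R)\le c_0\sup_{r\ge R/400}\big[r^2\epsilon_i(r)\big]^{1/12}\tag{4}$$

*for all sites $i$, all $a\in\{x,y,z\}$ and all $R\ge200$.*

The $\tau_i^a$ therefore obey the Pauli algebra exactly, and $[H,\tau_i^z]=0$. The bound holds in each sample, and a rare region affects it only at scales comparable to its distance from $i$ or larger.

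The construction has four stages, proved in Appendix A.

1. Group the eigenstates by their reduced states on overlapping intervals. A randomized partition makes the group labels stable under distant kicks.
2. Use these labels to split a window of $9r$ sites as $\bigoplus_cE_c\otimes F_c$, so that $X$ is nearly a product basis in each sector.
3. Combine two windows into a local unitary that nearly factorizes $X$ across a bond. Corrections at doubling scales make the factorization exact.
4. Join these factorizations along a binary tree. Each gate comes from an assignment problem that fixes a permutation and its phases together.

Stage 2 is a robust version of the decomposition in Ref. [15] for complete bases. Its error depends on the window dimension only through its logarithm, which is why the localization length need not be small.

Each operation is a partial trace, a singular value decomposition, an assignment problem or a search over polynomially many candidates in $N$. The random partition succeeds with constant probability and can be checked. Counting singular value decompositions as polynomial-time operations, the expected cost is polynomial in $N$.

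*Localization lengths and the MBL transition:* The converse to Theorem 1 needs only the conserved components. Let $R_j(B)$ be the distance from site $j$ to the farther end site of $B$.

**Theorem 2.** *Every complete set of conserved spins satisfies*

$$\epsilon(B)\le22\Big[\sum_j\mathcal W_j\big(\tilde\tau_j^z,R_j(B)\big)\Big]^{1/2}.\tag{5}$$

The proof is in Appendix B. To compare the two theorems, define the *decay length* of a disorder-averaged quantity as the infimum of those $\xi$ for which it is at most $\mathrm{const}\cdot e^{-R/\xi}$, uniformly in $L$ and position. We consider three such lengths:

- $\xi_*$ is the decay length of $\epsilon(B)$, with $R=|B|$.
- $\xi_z$ is the infimum of the decay lengths of $\mathcal W_i(\tilde\tau_i^z,R)$ over all choices of complete sets.
- $\xi_U$ is the decay length of $\max_a\mathcal W_i(\tau_i^a,R)$ for the algebra of Theorem 1.

**Corollary 1.** *For any disorder distribution,*

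$$\tfrac14\,\xi_*\le\xi_z\le\xi_U\le4800\,\xi_*.\tag{6}$$

*In particular, the following are equivalent on disorder average: the defect decays exponentially; an exponentially localized complete set of conserved spins exists; an exponentially localized Pauli algebra of l-bits exists.*

The three lengths are finite at the same disorder strengths. If one diverges as a power of $h-h_c$, all three do so with the same exponent. The equivalence also holds for stretched-exponential decay and for decay faster than every power.

One cannot in general keep a given set $\tilde\tau_j^z$. Take $\tilde\tau_1^z=\sigma_1^z$ and $\tilde\tau_j^z=\sigma^z_{j-1}\sigma^z_j$ for $j>1$. An operator that flips exactly one of them anticommutes with their product $\sigma_L^z$, so it reaches the end of the chain. Relabeling is a necessary part of the construction.

The theorems also control rare large l-bits. Following Ref. [12], we describe these by a delayed onset of the decay.

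**Corollary 2.** *Suppose that some complete set obeys $\mathcal W_j(\tilde\tau_j^z,R)\le e^{-(R-\ell_j)/\xi}$, with random radii satisfying $\Pr[\ell_j>s]\le F(s)$. Then the constructed algebra obeys $\mathcal W_i(\tau_i^a,R)\le e^{-(R-\ell_i')/\xi'}$ with $\xi'=4\times10^4\,\xi$. For integers $s\ge s_0(\xi)$,*

$$\Pr[\ell_i'>s]\le(2s+1)F(s/2000)+2\sum_{t>s}F(t/2000).\tag{7}$$

No independence is assumed. An exponential distribution of radii stays exponential, and a tail $s^{-\gamma}$ with $\gamma>1$ becomes at worst $s^{1-\gamma}$. A tail heavier than Eq. (7) allows would therefore rule out the assumed bounds for every labeling. Both corollaries are proved in Appendix C.

*Conclusions:* We have given a non-perturbative construction of the exact l-bit algebra with a proved bound on all its tails. In one dimension, localized conserved spins already imply localized flip operators after relabeling. Their existence and their optimal range are determined by the defect (3).

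We have not shown that $\xi_*$ is finite for the model (1) at any $h$. The bounds use the Hilbert–Schmidt norm, as in Ref. [6], and we make no claim in operator norm. The constants are large and unoptimized, so the results concern asymptotic decay and do not improve fits on small chains. Sharper constants and an operator-norm version remain open.

## Appendix A: Details of the construction

The notation $O(\cdot)$ hides absolute constants only. Bases are orthonormal, unordered and defined up to phases. Sites outside the chain are treated as one-dimensional, so intervals may overhang its ends. An interval that reaches an end has zero defect.

We use three standard facts.

- States satisfy $\|\sqrt\rho-\sqrt\sigma\|_F^2\le\|\rho-\sigma\|_1\le2\|\sqrt\rho-\sqrt\sigma\|_F$ [18].
- If $\chi_B(\psi)\le\eta$, some isometry $\mathcal H_B\to\mathcal K\otimes\mathcal K'$ maps $\psi$ to a vector with overlap at least $1-\eta/2$ with a product across $A\mathcal K|\mathcal K'C$. One may take $\dim\mathcal K=\dim\mathcal K'=N$. This is Uhlmann's theorem with the Fuchs–van de Graaf inequality [19].
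- The polar factor of a matrix is a nearest isometry to it in Frobenius norm.

The maps $T_S$ are commuting orthogonal projections. For $\hat f=\sum_\alpha f(\alpha)|\alpha\rangle\langle\alpha|$, expanding the square gives

$$\langle|f(\alpha)-f(\beta)|^2\rangle_S=2\|\hat f-T_S\hat f\|_2^2.\tag{A1}$$

This quantity is therefore increasing and subadditive in $S$. A *label* is a function on $X$, and $Q_v$ denotes the projector onto the states with label value $v$. Applying (A1) to indicator functions gives

$$\Pr[\text{a kick in }S\text{ changes the label}]=\sum_v\|Q_v-T_SQ_v\|_2^2.\tag{A2}$$

### 1. Comparing bases

For finite families of vectors, let $\mathrm d^2(\mathcal F,\mathcal G)$ be the minimum of $\sum_k\|f_k-g_k\|^2$ over orderings, phases and padding by zero vectors. Then $\mathrm d$ obeys the triangle inequality. Families of equal size need no padding, because a suitable phase gives $\|f-g\|^2\le\|f\|^2+\|g\|^2$.

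For two bases of an $n$-dimensional space, set

$$\Delta(\mathcal A,\mathcal B)=\frac{\mathrm d(\mathcal A,\mathcal B)}{\sqrt n}=\min_{Z\mathcal A=\mathcal B}\|Z-1\|_2,\qquad \Omega(\mathcal A,\mathcal B)=\frac1n\sum_{a,b}|\langle a|b\rangle|^4,$$

where $Z$ is unitary. A family is *Bessel* if $\sum_g|g\rangle\langle g|\le1$.

**Lemma 1.**

(a) *$\Delta^2/2\le1-\Omega\le2\Delta^2$. Hence $\Delta(\mathcal A,\mathcal B)\le2\Delta(\mathcal A\otimes\mathcal C,\mathcal B\otimes\mathcal C)$ for any basis $\mathcal C$.*

(b) *If $\mathcal G$ is Bessel in dimension $n$ and $\delta=n-\sum_g\|g\|^4$, some basis $\mathcal M$ has $\mathrm d^2(\mathcal G,\mathcal M)\le2\delta$ and $\sum_{g,m}|\langle g|m\rangle|^4\ge n-4\delta$.*

(c) *If $\mathcal F$ is a basis of the range of a projector $\Pi$, the range of any projector $\Pi'$ has a basis $\mathcal F'$ with $\mathrm d(\mathcal F,\mathcal F')\le3\|\Pi-\Pi'\|_F$.*

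*Proof.* (a) The matrix $|\langle a|b\rangle|^2$ is doubly stochastic, so by Birkhoff's theorem it is an average of permutation matrices. Some pairing therefore has mean squared overlap at least $\Omega$, which gives the first inequality. The second follows from $t^4\ge4t-3$ applied to an optimal pairing. Tensoring with $\mathcal C$ leaves $\Omega$ unchanged.

(b) Let $G$ be the matrix of the $n$ longest vectors, padded by zeros if necessary. Since $\|g\|\le1$ and $\sum\|g\|^2\le n$, we have $\mathrm{Tr}\,G^\dagger G\ge n-\delta$. As $G$ is a contraction, the columns $m_k$ of its polar factor satisfy $\sum_k\langle m_k|g_k\rangle=\mathrm{Tr}|G|\ge n-\delta$. Both claims follow, the second from $t^4\ge4t-3$.

(c) Apply (b) to $\Pi'\mathcal F$. The inequality $t^2\ge2t-1$ gives $\delta\le\|\Pi-\Pi'\|_F^2$. Also $\mathrm d(\mathcal F,\Pi'\mathcal F)\le\|\Pi-\Pi'\|_F$. ∎

**Lemma 2.** *Let $\mathcal H=\bigoplus_{c,c'}\mathcal H_c^-\otimes\mathcal H^0_{cc'}\otimes\mathcal H_{c'}^+$. Suppose that, for each $c$, the basis $\mathcal A$ consists of the products of a basis $\{e\}$ of $\mathcal H_c^-$ with a basis $\{f\}$ of $\bigoplus_{c'}\mathcal H_{cc'}^0\otimes\mathcal H_{c'}^+$. Suppose likewise that, for each $c'$, the basis $\mathcal A'$ consists of products $e'\otimes f'$, with $\{f'\}$ a basis of $\mathcal H_{c'}^+$. Then there are bases $\{m\}$ of the $\mathcal H^0_{cc'}$ such that $\mathcal A''=\{e\otimes m\otimes f'\}$ obeys $\Delta(\mathcal A,\mathcal A'')\le7\Delta(\mathcal A,\mathcal A')$.*

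*Proof.* For Bessel families in dimension $n$, put $\delta(\mathcal G,\mathcal G')=n-\sum_{g,g'}|\langle g|g'\rangle|^4$. This is at least $n-\sum_{g'}\|g'\|^4\ge0$.

The sum in $\delta$ is the inner product of two vectors of the form $\sum_g(|g\rangle\langle g|)^{\otimes2}$, each of norm at most $\sqrt n$. Given three families, add mutually orthogonal components to bring their vectors to norm $\sqrt n$. The triangle inequality then gives

$$\delta(\mathcal G,\mathcal G'')\le2\delta(\mathcal G,\mathcal G')+2\delta(\mathcal G',\mathcal G'').$$

In sector $(c,c')$, the partial inner products $\mathcal G_{f'}=\{\langle f'|f\rangle\}_f$ and $\mathcal G'_e=\{\langle e|e'\rangle\}_{e'}$ are Bessel families in $\mathcal H^0_{cc'}$. Moreover,

$$\dim\mathcal H\cdot\big(1-\Omega(\mathcal A,\mathcal A')\big)=\sum_{c,c'}\sum_{e,f'}\delta(\mathcal G_{f'},\mathcal G'_e).$$

In each sector choose $e_0$ minimizing the sum over $f'$, and round $\mathcal G'_{e_0}$ to a basis $\mathcal M$ by Lemma 1(b). For every $f'$ we get $\delta(\mathcal G'_{e_0},\mathcal M)\le4\delta(\mathcal G_{f'},\mathcal G'_{e_0})$, and hence $\delta(\mathcal G_{f'},\mathcal M)\le10\,\delta(\mathcal G_{f'},\mathcal G'_{e_0})$.

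The displayed identity also holds for $\mathcal A''$, with $\mathcal M$ in place of each $\mathcal G'_e$. So $1-\Omega(\mathcal A,\mathcal A'')\le10(1-\Omega(\mathcal A,\mathcal A'))$. Lemma 1(a) gives the constant $\sqrt{40}<7$. ∎

### 2. Stable labels

The next lemma uses the random partition method of Ref. [20].

**Lemma 3.** *Let $I$ be a half-line or an interval of at most $5r$ sites. Let $S_-$ and $S_+$ be the sites at distance more than $r$ to its left and right. Suppose that the blocks of $r$ sites adjacent to $I$ have defect at most $\epsilon$, and that $\eta=(r\epsilon)^{1/3}\le1/5$. Then there is a label $h$ such that*

- *$h(\alpha)=h(\beta)$ implies $D_I(\alpha,\beta)\le4\eta$;*
- *a kick in $S_-$ or in $S_+$ changes $h$ with probability $O(\eta)$.*

*Proof.* If $\epsilon=0$, take $h(\alpha)=\rho_I^\alpha$. Otherwise let $n_\alpha(t)$ count the eigenstates within $D_I$-distance $t$ of $\alpha$, and put $S=S_-\cup S_+$.

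We have $\langle D_I\rangle_{S_\pm}\le\epsilon$. Subadditivity of (A1), applied to the entries of $\sqrt{\rho_I^\alpha}$, gives $\langle D_I^2\rangle_S\le8\epsilon$. For all but a fraction $64\epsilon/\eta^2\le64\eta$ of the states $\alpha$, a kick in $S$ therefore stays within distance $\eta/2$ with probability at least $1/2$. Since $K_S\le1/d_S$, these states have $n_\alpha(\eta/2)\ge d_S/2$.

We next show that $n_\alpha(1/2)\le2^{7r}d_S$ for all but a fraction $2\epsilon$ of states. For bounded $I$ this follows from $N\le2^{7r}d_S$. For a half-line, write $I=A$, with adjacent block $B$ and $S=C$, and suppose $\chi_B(\alpha)\le1/2$.

The state $\rho^\alpha_{AC}$ has rank at most $2^r$. Hence the $2^r$ largest eigenvalues of $\rho_A^\alpha\otimes\rho_C^\alpha$ sum to at least $3/4$. They involve at most $2^r$ eigenvectors of $\rho_A^\alpha$, whose projector $\Pi$ satisfies $\mathrm{Tr}\,\Pi\rho_A^\alpha\ge3/4$. Every $\beta$ within distance $1/2$ has $\mathrm{Tr}\,\Pi\rho_A^\beta\ge1/2$, while $\sum_\beta\mathrm{Tr}\,\Pi\rho_A^\beta\le2^{2r}d_S$. This proves the bound.

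Now order $X$ at random and choose $t$ uniformly in $[\eta,2\eta]$. Let $h(\alpha)$ be the first state within distance $t$ of $\alpha$. The first property is immediate.

Suppose $D=D_I(\alpha,\beta)\le\eta/2$. The labels agree if the first state in the union of the two balls lies in their intersection. At fixed $t$, they therefore differ with probability at most

$$1-\frac{n_\alpha(t-D)}{n_\alpha(t+D)}\le\ln\frac{n_\alpha(t+D)}{n_\alpha(t-D)}.$$

Averaging over $t$ gives at most $(2D/\eta)\ln[n_\alpha(5\eta/2)/n_\alpha(\eta/2)]$. This is $O(rD/\eta)$ when $\alpha$ obeys both counting bounds. The same estimate is trivial for $D>\eta/2$.

The expected sum of the two change probabilities is thus $O(r\epsilon/\eta+\eta)=O(\eta)$. By Markov's inequality, at least half of the random choices work. ∎

### 3. Splitting a window

**Lemma 4.** *Let $A,B_1,\dots,B_9,C$ be consecutive regions covering the chain. Suppose each $B_k$ has $r$ sites and defect at most $\epsilon$. Then there is a decomposition $\mathcal H_{B_1\cdots B_9}=\bigoplus_cE_c\otimes F_c$, with bases $\{e\}$ of $\mathcal H_A\otimes E_c$ and $\{f\}$ of $F_c\otimes\mathcal H_C$, such that the basis $\bigcup_c\{e\otimes f\}$ is within $\Delta=O((r\epsilon)^{1/24})$ of $X$.*

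*Proof.* Put $\eta=(r\epsilon)^{1/3}$ and $\theta=\sqrt\eta$. We may assume that $\eta$ is below a small absolute constant, since otherwise any product basis works. Write $B_{j:k}=B_j\cdots B_k$.

Lemma 3 gives labels $h_0,h_1,h_2,h_3$ for $AB_{1:6}$, $B_{2:6}$, $B_{4:8}$ and $B_{4:9}C$, respectively. Define

$$p=(h_0,h_1),\qquad q=(h_2,h_3),\qquad c=(h_1,h_2).$$

Except with probability $O(\eta)$, kicks in $B_{8:9}C$ preserve $p$, kicks in $AB_{1:2}$ preserve $q$, and kicks in $A$ or in $C$ preserve $c$. Call $\alpha$ *good* if $\chi_{B_k}(\alpha)\le\eta$ for $k=4,5,6$. All but a fraction $O(\eta)$ of the states are good.

*Step 1: one isometry factorizes all good states with a given $c$.* Choose a good representative $\psi_c$ whenever one exists. Let $V_c$ be the product of its Uhlmann isometries $B_4\to\mathcal K_1\mathcal K_2$ and $B_6\to\mathcal K_3\mathcal K_4$. The output has three parts:

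$$AB_{1:3}\mathcal K_1,\qquad \mathcal K_2B_5\mathcal K_3,\qquad \mathcal K_4B_{7:9}C.$$

The left and right marginals of $V_c\psi_c$ each have an eigenvalue at least $1-\eta$. Its middle marginal thus has weight at least $1-2\eta$ on a unit vector $m_c$.

Let $\alpha$ be any good state with the same $c$. The middle marginal of $V_c\alpha$ depends only on $\rho^\alpha_{B_{4:6}}$, so it has weight at least $1-4\eta$ on $m_c$. The joint marginal of the outer parts then has an eigenvalue at least $1-4\eta$. Since $\chi_{B_5}(\alpha)\le\eta$, that marginal is within $\eta$ of the product of the left and right marginals. Each of these therefore has an eigenvalue at least $1-5\eta$.

The labels $(c,p)$ fix the left marginal to within $4\eta$, and $(c,q)$ does the same on the right. Choosing leading eigenvectors from good representatives gives unit vectors $e_{c,p}$ and $f_{c,q}$ with

$$|\langle e_{c,p}\otimes m_c\otimes f_{c,q}|V_c\alpha\rangle|^2\ge1-18\eta.\tag{A3}$$

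In particular, distinct good states have distinct pairs $(p,q)$.

By (A3), $V_c\alpha$ is within $O(\theta)$ in trace norm of the product of its three marginals. After tracing out $AB_1$ and $B_9C$, these factors depend only on the states of $B_{2:4}$, $B_{4:6}$ and $B_{6:8}$. The label $c$ fixes each to within $4\eta$. Hence

$$D_{B_{2:8}}(\alpha,\psi_c)=O(\theta).\tag{A4}$$

*Step 2: the pairs $(p,q)$ with a given $c$ nearly form a rectangle.* Put $S=AB_1$ and $S'=B_9C$. Define probability distributions

$$g(p|\omega)=\langle\omega|T_ST_{B_{8:9}C}Q_p|\omega\rangle,\qquad g'(q|\omega)=\langle\omega|T_{S'}T_{AB_{1:2}}Q_q|\omega\rangle.$$

They come from measurements on $B_{2:7}$ and $B_{3:8}$, respectively.

For a projector $Q$ of rank $n$ and any $T=T_{S''}$, we have $\sqrt{TQ}\ge TQ$. The first standard fact then gives $\|Q-TQ\|_1\le\sqrt{8n}\,\|Q-TQ\|_F$. By (A2) and Cauchy–Schwarz,

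$$\sum_p\|Q_p-T_{B_{8:9}C}Q_p\|_1=O(\theta N).$$

Thus $g(\cdot|\beta)$ is the distribution of $p$ after kicking $\beta$ in $S$, up to an $\ell^1$ error $O(\theta)$ averaged over $\beta$. The mirror statement holds for $g'$ and $S'$.

Take $\omega$ uniformly at random. Kick it in $S'$ to obtain $\beta$, then kick $\beta$ in $S$ to obtain $\alpha$. Up to total $\ell^1$ error $O(\theta)$, the following hold:

- $q(\alpha)=q(\beta)$.
- Given $(\omega,\beta)$, the label $p(\alpha)$ has distribution $g(\cdot|\beta)$.
- This may be replaced by $g(\cdot|\omega)$, because $B_8$ has defect at most $\epsilon$.
- Given $\omega$, the label $q(\beta)$ has distribution $g'(\cdot|\omega)$.

So $(\omega,p(\alpha),q(\alpha))$ has law $N^{-1}g(p|\omega)g'(q|\omega)$, up to $O(\theta)$. The reversed process is the mirror image of this one. Hence $(\alpha,p(\omega),q(\omega))$ has law $N^{-1}g(p'|\alpha)g'(q'|\alpha)$, to the same accuracy.

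Let $z=(p(\omega),q(\omega))$, and let $P(p,q,z)$ be its joint law with the labels of $\alpha$. Let $G_c$ be the set of pairs $(p,q)$ of good states with label $c$. Since $z$ determines a good $\omega$, the first approximation gives

$$NP(p,q,z)\approx u_z(p)v_z(q)$$

with nonnegative $u_z,v_z$. By (A4), the second gives

$$NP(p,q,z)\approx1_{G_c}(p,q)\,\nu_c(z)$$

for probability distributions $\nu_c$. Both total $\ell^1$ errors are $O(\theta N)$.

The pairs compatible with a fixed $c$ form a Cartesian product. For each $c$, choose the $z$ with the smallest error divided by $\nu_c(z)$. This yields nonnegative $u,v$ with $\|1_{G_c}-u\otimes v\|_{\ell^1}=\kappa_c$, where $\sum_c\kappa_c=O(\theta N)$.

If $v=0$, take the empty rectangle. Otherwise, averaging with weights $v(q)$ gives a column $q_0$ with

$$\|v\|_{\ell^1}\,\big\|1_{G_c}(\cdot,q_0)/v(q_0)-u\big\|_{\ell^1}\le\kappa_c.$$

Let $\Lambda_c=\{p:(p,q_0)\in G_c\}$. Replacing $u$ by $1_{\Lambda_c}/v(q_0)$ raises the error to at most $2\kappa_c$. In each column, the best multiple of $1_{\Lambda_c}$ can be taken to be $0$ or $1$, with ties resolved as $0$. We obtain a set $\Gamma_c$ with $|G_c\triangle(\Lambda_c\times\Gamma_c)|\le2\kappa_c$.

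Let $X_c$ be all eigenstates with label $c$, and let $\mathcal F_c=\{e_{c,p}\otimes m_c\otimes f_{c,q}\}$, with $(p,q)\in\Lambda_c\times\Gamma_c$. If $X_c$ has no good member, take $\mathcal F_c$ empty and $V_c$ arbitrary. With (A3), we have shown

$$\sum_c\mathrm d^2(V_cX_c,\mathcal F_c)=O(\theta N).\tag{A5}$$

*Step 3: the left and right families can be made into bases.* Let $\delta_c^2$ be the term of (A5) for a nonempty $\mathcal F_c$. For some $q_0$, the vectors with $q=q_0$ contribute at most $\delta_c^2/|\Gamma_c|$ to it.

Their partners are orthonormal vectors or zeros, and so form a contraction. Pairing with this contraction shows that the matrix with columns $e_{c,p}$ has trace norm at least $|\Lambda_c|-\delta_c^2/|\Gamma_c|$. Replacing that matrix by its polar isometry changes $\mathcal F_c$ by squared distance at most $2\delta_c^2$. Do the same on the right. Both families are now orthonormal, and (A5) still holds.

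Let $\Pi_c$ and $\Pi_c'$ project onto their spans. Then

$$\big\|V_cQ_cV_c^\dagger-\Pi_c\otimes|m_c\rangle\langle m_c|\otimes\Pi_c'\big\|_F\le2\,\mathrm d(V_cX_c,\mathcal F_c).$$

The map $T_A$ commutes with conjugation by $V_c$. The stability of $c$ and (A2) therefore give

$$\sum_c|\Gamma_c|\,\|\Pi_c-T_A\Pi_c\|_F^2=O(\theta N).$$

A projector nearest to $T_A\Pi_c$ is its spectral projector for eigenvalues above $1/2$. This has range $\mathcal H_A\otimes E_c$ for some subspace $E_c$, and lies within $2\|\Pi_c-T_A\Pi_c\|_F$ of $\Pi_c$. By Lemma 1(c), we can replace the left family by a basis of $\mathcal H_A\otimes E_c$ while keeping (A5). Repeating this on the right gives a basis of $F_c\otimes\mathcal H_C$.

*Step 4: the dimensions can be matched.* Put $n=\sum_c\dim E_c\dim F_c$ and $w=d_{B_{1:9}}$. Counting vectors in (A5) gives $|n-w|=O(\theta w)$.

If $n>w$, repeatedly remove one dimension from the larger factor of a nonzero sector until the total is at most $w$. Each removal lowers the total by at most $\sqrt n$. Since $n-w\ge1$ and $n\le2w$, the entire loss is at most

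$$(n-w)+\sqrt{2w(n-w)}=O(\sqrt\theta\,w).$$

By Lemma 1(c), passing to bases of the smaller spaces costs squared distance $O(\sqrt\theta N)$. Then add sectors with one-dimensional factors and arbitrary bases until the total equals $w$. Call the resulting basis $\mathcal A$.

Define $Z:\bigoplus_cE_c\otimes F_c\to\mathcal H_{B_{1:9}}$ by $Z(u\otimes v)=V_c^\dagger(u\otimes m_c\otimes v)$, and by zero on the added sectors. Each $V_c^\dagger$ is a contraction, so $\mathrm d^2(Z\mathcal A,X)=O(\sqrt\theta N)$.

Both families have $N$ members. Thus $1_A\otimes Z\otimes1_C$ is within $O(\theta^{1/4})$ in $\|\cdot\|_2$ of a unitary mapping $\mathcal A$ onto $X$. Replacing $Z$ by its unitary polar factor at most doubles this error. That factor defines the decomposition, and $\theta^{1/4}=(r\epsilon)^{1/24}$. ∎

### 4. Cutting a bond

Bond $x$ separates sites $x$ and $x+1$. A basis is a *product across $x$* if it is the tensor product of a left basis and a right basis.

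**Lemma 5.** *If the eighteen blocks of $r$ sites tiling $(x-9r,x+9r]$ have defect at most $\epsilon$, a unitary on this interval maps $X$ to within $O((r\epsilon)^{1/24})$ of a product across $x$.*

*Proof.* Apply Lemma 4 to the windows on both sides of $x$, obtaining sectors $E_c\otimes F_c$ and $E'_{c'}\otimes F'_{c'}$. Apply Lemma 2 with $\mathcal H_{cc'}^0=F_c\otimes E'_{c'}$. In each sector, rotate the resulting basis $\{m\}$ to the product of a fixed basis of $F_c$ and a fixed basis of $E'_{c'}$. The direct sum of these rotations acts only on the two windows, and maps $\mathcal A''$ to a product across $x$. ∎

From now on, $r$ and $s$ are powers of two. Let $a_x(r)$ be the maximum of $[r\epsilon(B)]^{1/24}$ over blocks of $r$ sites in $(x-36r,x+36r]$. Put $\mu_x(r)=\sum_{s\ge r}a_x(s)$.

**Lemma 6.** *There is a unitary $V_x$ such that $V_xX=\mathcal L_x\otimes\mathcal R_x$ is exactly a product across $x$. For each $r$, it is within $O(\mu_x(r))$ in $\|\cdot\|_2$ of a unitary $V_{x,r}$ supported in $(x-36r,x+36r]$.*

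*Proof.* Start with $V_{x,1/2}=1$. Suppose that $V=V_{x,r/2}$ is supported in $(x-18r,x+18r]$ and that $VX$ is within $b$ of a product across $x$.

Apply Lemma 5 at the bonds $x\pm27r$, and let $Y$ be the product of the two unitaries. It commutes with $V$ and preserves products across $x$. By Lemma 2, $YX$ is within $O(a_x(r))$ of a basis $\mathcal B_1\otimes\mathcal B_2\otimes\mathcal B_3$ split at these two bonds.

It follows that $\mathcal B_1\otimes V\mathcal B_2\otimes\mathcal B_3$ is within $b+O(a_x(r))$ of a product across $x$. Two applications of Lemma 2 put it within $O(b+a_x(r))$ of a basis $\mathcal B_1\otimes\mathcal M\otimes\mathcal M'\otimes\mathcal B_3$ that is also split at $x$. By Lemma 1(a), there is a unitary $Z$ on $(x-27r,x+27r]$ with

$$ZV\mathcal B_2=\mathcal M\otimes\mathcal M',\qquad\|Z-1\|_2=O(b+a_x(r)).$$

Set $V_{x,r}=Y^\dagger ZYV$. This has the required support. The basis $V_{x,r}X=Y^\dagger ZVYX$ is within $O(a_x(r))$ of a product across $x$, *independently of $b$*. Consequently,

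$$\|V_{x,2r}-V_{x,r}\|_2=O\big(a_x(r)+a_x(2r)\big).$$

Once $(x-27r,x+27r]$ covers the chain, take $Y=1$ and $\mathcal B_2=X$. The product is then exact, and we use this unitary as $V_x$ and at all larger scales. Summing the differences proves the lemma. ∎

### 5. Proof of Theorem 1

Form a binary tree of intervals with leaves of 128 sites and root $(0,2^J]$, where $2^J\ge\max(L,128)$. Set $V_x=V_{x,r}=1$ for $x\le0$ and $x\ge L$.

Consider a tree interval $I=(x,y]$ of length $128r$. The unitaries $V_{x,r}$ and $V_{y,r}$ commute. Hence the bases

$$V_{y,r}V_xX=\mathcal L_x\otimes V_{y,r}\mathcal R_x,\qquad V_{x,r}V_yX=V_{x,r}\mathcal L_y\otimes\mathcal R_y$$

are within $O(\mu_x(r)+\mu_y(r))$ of each other. Lemmas 2 and 1(a) give a basis $\mathcal B_I$ of $\mathcal H_I$ with

$$\Delta(V_{y,r}\mathcal R_x,\ \mathcal B_I\otimes\mathcal R_y)=O(\mu_x(r)+\mu_y(r)).\tag{A6}$$

For the root we take $\mathcal B_I=X$.

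Now let $I=(x,y]$ have length $256r$, midpoint $z$ and halves $I',I''$. Apply (A6) to all three intervals. With errors $O(\mu_x(r)+\mu_z(r)+\mu_y(r))$, we find

$$V_{z,r}\mathcal B_I\otimes\mathcal R_y\approx V_{z,r}V_{y,r}\mathcal R_x\approx\mathcal B_{I'}\otimes V_{y,r}\mathcal R_z\approx\mathcal B_{I'}\otimes\mathcal B_{I''}\otimes\mathcal R_y.$$

Lemma 1(a) therefore gives a unitary $G_I$ on $I$ with

$$G_I(\mathcal B_{I'}\otimes\mathcal B_{I''})=\mathcal B_I,\qquad\|G_I-V_{z,r}^\dagger\|_2=O(\mu_x(r)+\mu_z(r)+\mu_y(r)).\tag{A7}$$

For a leaf, let $G_I$ map the spin basis to $\mathcal B_I$. Define $U$ by applying all gates in order of increasing length. It maps the spin basis exactly onto $X$.

Fix $i$ and $R\ge200$. Let $r$ be the largest power of two with $164r\le R$, so that $r>R/400$. Put $n=128r$. If $n$ is at least the root length, the tail vanishes. Otherwise, the gates of length at most $n$ turn $\sigma_i^a$ into a unitary on the tree interval $I_0\ni i$ of length $n$. After that, only the gates of the ancestors of $I_0$ act on it.

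Let $D$ be the distance from the midpoint $z$ of an ancestor to the nearer end bond of $I_0$. It is a multiple of $n$. On each side of $I_0$, at most one midpoint has $D=0$. The other distances on that side are successive partial sums of increasing powers of two, so at most one lies in each dyadic range.

Let $r'$ be the largest power of two with $128r'\le\max(D,n)$. Replace the ancestor's gate by $V_{z,r'}^\dagger$. Replacements with $D=0$ extend the support by at most $36r$ beyond $I_0$. All others are supported at least $92r$ from $I_0$ and act trivially. The resulting operator is supported within $164r\le R$ of $i$.

Changing a gate by $\delta$ in $\|\cdot\|_2$ changes the conjugated unitary by at most $2\delta$. By (A7) and Lemma 6, the total error is bounded by a constant times a sum of terms $\mu_y(r')$. Each scale $r'\ge r$ occurs $O(1)$ times, always with $|y-i|\le256r'$. The blocks entering $a_y(s)$ for $s\ge r'$ thus lie within $300s$ of $i$. Hence

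$$\mathcal W_i(\tau_i^a,R)^{1/2}\le O(1)\sum_{k\ge0}(k+1)\big[2^kr\,\epsilon_i(2^kr)\big]^{1/24}\le O(1)\sup_{s\ge r}\big[s^2\epsilon_i(s)\big]^{1/24}.$$

Squaring proves Eq. (4). ∎

## Appendix B: Bounding the defect by conserved spins

Suppose that labels $p,q$ together distinguish all eigenstates. Suppose also that a kick in $C$ changes $p$, and a kick in $A$ changes $q$, each with probability at most $\eta$. We show that $\epsilon(B)\le30\sqrt\eta$.

Adjoin a copy $A'$ of $A$, maximally entangled with a reference system, and include this pair in every vector below. Let $\tilde Q_q$ be $Q_q$ with $A$ replaced by $A'$. These projectors sum to the identity and commute with all operators on $A$. By (A2),

$$\sum_q\|\tilde Q_q-Q_q\|_2^2\le2\eta.\tag{B1}$$

*Kick terms.* Let $u$ be a unitary on $C$. For states $\alpha,\beta$ with the same $p$, put $Z=\tilde Q_{q(\beta)}u\tilde Q_{q(\alpha)}$ and $u_{\beta\alpha}=\langle\beta|u|\alpha\rangle$. Since $Q_{q(\beta)}Q_{p(\alpha)}=|\beta\rangle\langle\beta|$,

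$$\begin{aligned}Z\alpha-u_{\beta\alpha}\beta={}&\tilde Q_{q(\beta)}u\,(\tilde Q_{q(\alpha)}-Q_{q(\alpha)})\alpha+(\tilde Q_{q(\beta)}-Q_{q(\beta)})u\alpha\\&+Q_{q(\beta)}(1-Q_{p(\alpha)})u\alpha.\end{aligned}$$

Sum the squared norms over all such pairs and average over $u$. At fixed $\alpha$, the values $q(\beta)$ are distinct. The three terms therefore contribute at most $2\eta N$, $2\eta N$ and $\eta N$. The left side contributes at most $(2\sqrt2+1)^2\eta N<15\eta N$. The same bound holds for $Z^\dagger\beta-\bar u_{\beta\alpha}\alpha$.

Every operator $\hat O$ on $A$ satisfies $\langle\beta|\hat OZ|\alpha\rangle=\langle\beta|Z\hat O|\alpha\rangle$. Taking the supremum over $\|\hat O\|\le1$ gives

$$|u_{\beta\alpha}|\,D_A(\alpha,\beta)\le\|Z\alpha-u_{\beta\alpha}\beta\|+\|Z^\dagger\beta-\bar u_{\beta\alpha}\alpha\|.$$

The average of $|u_{\beta\alpha}|^2$ is $K_C(\alpha,\beta)$. Pairs with equal $p$ thus contribute at most $60\eta$ to $\langle D_A^2\rangle_C$, and the remaining pairs contribute at most $4\eta$. Hence $\langle D_A\rangle_C\le8\sqrt\eta$. By symmetry, $\langle D_C\rangle_A\le8\sqrt\eta$.

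*Correlation term.* Starting from $\alpha$, move $C$ into a register $C_0$ and refill $C$ with half of a maximally entangled pair. Call the result $\phi_\alpha$. Its marginal on the chain is $T_C(|\alpha\rangle\langle\alpha|)$, whose average over $\alpha$ is maximally mixed. Compare the unit vectors

$$\Phi=\sum_q\tilde Q_q\phi_\alpha\otimes|p(\alpha),q\rangle,\qquad\Phi'=\sum_\beta|\beta\rangle\langle\beta|\phi_\alpha\otimes|p(\beta),q(\beta)\rangle.$$

Replacing $\tilde Q_q$ by $Q_q$ in $\Phi$ costs mean squared distance at most $2\eta$, by (B1). Replacing the recorded $p(\alpha)$ by $p(\beta)$ costs at most another $2\eta$. So the mean of $\|\Phi-\Phi'\|^2$ is at most $8\eta$.

The marginal of $\Phi$ on $AC_0$ is $\rho^\alpha_{AC}$. That of $\Phi'$ is $\sum_\beta\rho_A^\beta\otimes\sigma_{\alpha\beta}$, where

$$\sigma_{\alpha\beta}\ge0,\qquad\mathrm{Tr}\,\sigma_{\alpha\beta}=K_C(\alpha,\beta),\qquad\sum_\beta\sigma_{\alpha\beta}=\rho_C^\alpha.$$

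Replacing $\rho_A^\beta$ by $\rho_A^\alpha$ costs $\langle D_A\rangle_C$ on average. The mean of $\chi_B$ is therefore at most $2\sqrt{8\eta}+8\sqrt\eta<14\sqrt\eta$. Adding the kick terms gives $\epsilon(B)\le30\sqrt\eta$.

Finally, let $p$ list the eigenvalues of the $\tilde\tau_j^z$ with $j$ at or to the left of the center of $B$, and let $q$ list the rest. By (A1), a kick on the opposite side of $B$ flips $\tilde\tau_j^z$ with probability at most $\frac12\mathcal W_j(\tilde\tau_j^z,R_j(B))$. A union bound and $30/\sqrt2<22$ prove Theorem 2. ∎

## Appendix C: Decay lengths and distribution of l-bit radii

For $|B|=r$, the distances $R_j(B)$ are at least $(r-1)/2$, and each value occurs at most twice. An overline denotes the disorder average.

*Proof of Corollary 1.* Suppose $\overline{\mathcal W_j(\tilde\tau_j^z,R)}\le\mathrm{const}\cdot e^{-R/\xi}$. Theorem 2 and Jensen's inequality give $\overline{\epsilon(B)}\le\mathrm{const}\cdot e^{-r/4\xi}$. Thus $\xi_*\le4\xi_z$.

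The constructed $\tau_i^z$ form a complete set, so $\xi_z\le\xi_U$.

At most $601r$ intervals enter $\epsilon_i(r)$. Bounding the supremum in Eq. (4) by a sum and applying Jensen's inequality gives

$$\overline{\max_a\mathcal W_i(\tau_i^a,R)}\le c_0\sum_{r\ge R/400}\Big[601\,r^3\max_{|B|=r}\overline{\epsilon(B)}\Big]^{1/12}.$$

The right side has decay length at most $400\cdot12\,\xi_*$. The same two estimates preserve stretched-exponential decay and decay faster than every power. ∎

*Proof of Corollary 2.* Consider the event that $\ell_j\le\max(s,|j-i|)/2000$ for every $j$. By a union bound, its complement has probability at most the right side of Eq. (7).

On this event, take $R\ge s\ge s_0$ and $r\ge R/400$, and let $B$ be an interval entering $\epsilon_i(r)$. For $s_0$ large enough,

$$\max(s,|j-i|)\le400r+R_j(B)\le1000R_j(B).$$

Thus $\ell_j\le R_j(B)/2$ for every $j$. Theorem 2 gives $\epsilon_i(r)\le\mathrm{const}\cdot e^{-r/8\xi}$, with a constant depending only on $\xi$.

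Since $8\cdot12\cdot400<4\times10^4$, Theorem 1 gives $\mathcal W_i(\tau_i^a,R)\le e^{-R/\xi'}$ for all $R\ge s$, once $s_0(\xi)$ is large enough. For $R<s$, use $\mathcal W_i\le1$. The smallest admissible radius $\ell_i'$ is therefore at most $s$ on this event. ∎
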